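# The Space-Time Supermultiplet of the $n$-Superbody Problem in Chern Simons Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the $n$-superbody problem of $N$-extended Chern Simons supergravity in an open 2+1 dimensional universe, for all $n$ and $N$. A global canonical transformation, which commutes with the super Poincaré group, maps the gravitating system onto $n$ free superparticles of total mass below $2\pi$. This gives the exact quantum spectrum of the emerging supermultiplets of space-times, with their multiplicities. The classical equivalence persists in the presence of central charges or a negative cosmological constant. For an arbitrary total deficit angle $H$, we show that the internal fermionic modes contain exactly $2N(\lceil H/4\pi\rceil-1)$ ghosts. In particular, a closed spherical universe is free of ghosts if and only if $H$ has the Gauss-Bonnet value $4\pi$.

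&nbsp;

In 2+1 dimensions a point mass turns space into a cone [1], and both gravity and supergravity are Chern Simons gauge theories [2]. Kim and Mansouri coupled two supersources to the $N=2$ theory and reduced them to a single superbody, whose mass $H$ and superspin $C$ are given by Wilson loops [3]. They then argued that the space-time emerging from this system is a supermultiplet of four spinning cones [4]. Their analysis does not say which values of $(H,C)$ occur in the quantum theory, how often they occur, or whether the interacting system has a positive norm. Our purpose is to answer these questions for any number $n$ of superbodies and any number $N$ of supersymmetries.

Valtancoli later solved the classical $N=1$ two-body equations and outlined their extension to many bodies [5]. Without supersymmetry, the many-body phase space was constructed by Meusburger and Schroers [6], and its quantum group symmetry was studied in [7]. A geometric quantization for negative cosmological constant has been proposed recently [8]. The Lorentz holonomies at fixed $H<2\pi$, up to conjugation, are known to form a complex projective space with action-angle coordinates [9], and free momenta have an analogous description [10]. Closest to our method is the work of Alekseev and Meinrenken [11]. They showed that, near the origin of a Lie algebra with an invariant metric, a Moser flow turns the sum of two charges into the logarithm of the product of their exponentials. We will use their flow, with Newton's constant as its parameter. The new point is that it exists globally, fermions included, on the entire phase space of an open universe. We derive the quantum spectrum and the space-time multiplets from this fact, and then determine at what energy ghosts appear.

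We start with the superalgebra and its massive representations. Let $W=\mathbb R^2$ be the space of spinors, with antisymmetric form $\epsilon$. Vectors are traceless real $2\times2$ matrices, with $x\cdot y=-2\,\mathrm{tr}\,xy$. A future directed momentum of mass $m$ has the form $p=\frac m2\nu$, where $\nu^2=-1$ and $\epsilon(\nu w,w)>0$ for $w\neq0$. Thus $e^p=\cos\frac m2+\nu\sin\frac m2$ turns spinors through the angle $m/2$.

An element of the $N$-extended super Poincaré algebra $\mathfrak g$ is a triple $\mu=(p,q,j)$, whose entries are the coefficients of $J_a$, $Q^I_\alpha$ and $P_a$. Here $q$ consists of $N$ anticommuting spinors, which are summed over in $\epsilon(q,q')$. The bracket and the invariant metric are

$$[\mu,\mu']=\big([p,p'],\;pq'-p'q,\;[p,j']-[p',j]+q\circ q'\big),\tag{1}$$

$$\langle\mu,\mu'\rangle=p\cdot j'+j\cdot p'+i\epsilon(q,q'),\tag{2}$$

where $x\cdot(q\circ q')=i\epsilon(xq,q')$ for every vector $x$. We take coefficients in a Grassmann algebra, so that $\mathfrak g$ can be handled like an ordinary Lie algebra. Inequalities refer to numerical parts, and a linear operator is invertible when its numerical part is. The simply connected supergroup is denoted by $G$, and we set $8\pi G_{\rm Newton}=\hbar=1$.

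It will be useful to give $p,q,j$ the *weights* $0,1,2$. The rescaling $(p,q,j)\to(p,\lambda q,\lambda^2j)$ is an automorphism of (1) which multiplies (2) by $\lambda^2$.

The metric identifies $\mu$ with a momentum $p$, a supercharge $q$ and an angular momentum $j$. For timelike $p$, the mass $H$, the spin $S$ and the superspin $C$ are

$$H^2=p\cdot p,\qquad S=\frac{p\cdot j}{H},\qquad C=\frac{\langle\mu,\mu\rangle}{2H}=S+\frac{i\epsilon(q,q)}{2H}.\tag{3}$$

Of these, $H$ and $C$ are invariant under $G$. In the quantum theory $q$ supplies $N$ fermionic oscillators, and $S-C$ is their spin. The irreducible representation $V(H,C)$ therefore contains the spins

$$S_k=C+\frac k2-\frac N4,\qquad k=0,\dots,N,\tag{4}$$

with multiplicities $\binom Nk$. For $N=2$ this is the multiplet of [4].

Classically, a superparticle of mass $m_i>0$ and superspin $c_i$ is the orbit $O_i\subset\mathfrak g$ on which $H=m_i$, $C=c_i$ and $p$ is future directed. Its symplectic form is fixed by

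$$\omega_i(\eta,w)=\langle\eta,\delta_w\mu_i\rangle .\tag{5}$$

Here $w$ is any variation, and $\eta\in\mathfrak g$ stands for the variation $\delta\mu_i=[\eta,\mu_i]$.

Next we couple $n$ such sources, as fixed Wilson lines, to the Chern Simons theory on the plane. The connection is flat away from the sources and equals $\mu_i\,d\phi/2\pi$ on a small circle around the $i$-th one. On a large circle we require $A=\mu\,d\phi/2\pi$, where the total charge $\mu$ is independent of $\phi$ but otherwise free. We divide only by gauge transformations which are trivial on that circle. This is the extended moduli space of Jeffrey [12,13]. Its two-form is

$$\Omega(v,w)=\sum_i\omega_i(v,w)-\int\langle\delta_vA\wedge\delta_wA\rangle,\tag{6}$$

where gauge invariance fixes the relative sign.

Cut the plane from a point of the large circle to each source, and choose a gauge in which $A$ vanishes along the cuts. Flatness then says that

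$$e^{\mu_1}e^{\mu_2}\cdots e^{\mu_n}=e^{\mu}.\tag{7}$$

On the cut plane $A=\ell^{-1}d\ell$, and $\delta_vA=\mathrm{Ad}_\ell^{-1}dE_v$ with $E_v=(\delta_v\ell)\ell^{-1}$. The boundary values of $\ell$ trace a loop in $G$, made of $n+1$ legs:

$$\ell(0)=1,\qquad \ell^{-1}\ell'=\mu_i\ \ (i-1<t<i),\qquad \ell^{-1}\ell'=-\mu\ \ (n<t<n+1).$$

By Stokes' theorem, (6) becomes

$$\Omega=\sum_i\omega_i+\beta,\qquad \beta(v,w)=\oint\langle E_v,E_w'\rangle\,dt .\tag{8}$$

The form $\beta$ is closed, being defined by the standard cocycle of the loop algebra [14]. For any variation we have $E_w'=\mathrm{Ad}_\ell\,\delta_w(\ell^{-1}\ell')$. If $\zeta\in\mathfrak g$ acts on all the sources at once, then $E_\zeta=\zeta-\mathrm{Ad}_\ell\zeta$, and so

$$\beta(\zeta,w)=\Big\langle\zeta,\ \delta_w\Big(\mu-\sum_i\mu_i\Big)\Big\rangle .\tag{9}$$

Hence $\mu$ generates the action of $G$. Its invariants (3) are the mass and superspin of the equivalent one-superbody state. For $n=2$, the trace of the Lorentz part of (7) gives the familiar relation

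$$\cos\frac H2=\cos\frac{m_1}2\cos\frac{m_2}2-\frac{p_1\cdot p_2}{m_1m_2}\sin\frac{m_1}2\sin\frac{m_2}2 .\tag{10}$$

The universe is open when $H<2\pi$. Accordingly, let $X_n$ be the set of solutions of (7) with $p$ future directed and $H<2\pi$, equipped with the form (8).

We need two standard facts about this region. The first concerns the universal cover of $SL(2,\mathbb R)$, which acts on the unwound polar angle of a spinor. Let $\rho(u)$ be twice the mean advance of this angle per iteration of $u$. Then $\rho(e^p)=m$, and the elements with $0<\rho<2\pi$ are exactly the $e^p$ with $p$ future directed and $0<m<2\pi$. Each such $e^p$ advances every direction, and $\rho$ cannot decrease when all directions are advanced further. So if a product $e^{p_1}\cdots e^{p_n}$ has $\rho<2\pi$, the same is true after omitting factors or scaling the $p_i$ down (compare [15]).

The second fact is that the eigenvalues of $\mathrm{ad}\,\mu$ are $0$, $\pm iH/2$ and $\pm iH$. Therefore

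$$\Phi(\mu)=\int_0^1e^{-t\,\mathrm{ad}\,\mu}\,dt\quad\text{is invertible for } H<2\pi .\tag{11}$$

It follows that every element of $G$ whose Lorentz part has $0<\rho<2\pi$ has a unique logarithm in this range, and that the logarithm is smooth.

Let $F_n\subset O_1\times\dots\times O_n$ be the phase space of $n$ *free* superparticles of total mass below $2\pi$, with the form $\sum\omega_i$. Our main result is the following.

**(I)** *For all $n$, $N$, $m_i$ and $c_i$ there is an invertible canonical transformation $\Psi:F_n\to X_n$ which commutes with $G$ and carries $\mu_1+\dots+\mu_n$ into $\mu$. For each $k$, it carries the mass and superspin of $\mu_1+\dots+\mu_k$ into those of $\log(e^{\mu_1}\cdots e^{\mu_k})$. Moreover, $\Psi$ and $\Psi^{-1}$ preserve weights: each new $p_i$, $q_i$, $j_i$ is a polynomial of weight $0$, $1$, $2$ in the old $q$'s and $j$'s, with coefficients smooth in the old $p$'s.*

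We prove this first for two bodies, allowing them to be composite. Thus the $i$-th body may have any phase space on which $G$ acts with a covariant charge $\mu_i$, provided that (5) holds and $p_i$ is future directed and timelike.

Restore Newton's constant as a parameter $\kappa\geq0$. Let $D$ be the set of $(\kappa,\mu_1,\mu_2)$ with $\rho(e^{\kappa p_1}e^{\kappa p_2})<2\pi$. By the first fact above, we stay in $D$ when $\kappa$ is decreased. On $D$ define $\mu$ by

$$e^{\kappa\mu}=e^{\kappa\mu_1}e^{\kappa\mu_2}.$$

This function is smooth, and by the Campbell-Hausdorff formula it equals $\mu_1+\mu_2$ at $\kappa=0$. Build the loop $\ell$ from $\kappa\mu_1$, $\kappa\mu_2$ and $-\kappa\mu$. Then $\beta$ is a closed two-form on $D$, and (9) reads

$$\beta(\zeta,w)=\big\langle\zeta,\ \delta_w[\kappa(\mu-\mu_1-\mu_2)]\big\rangle,\tag{12}$$

where $w$ may now include a variation of $\kappa$. At fixed $\kappa$ we have $\beta=O(\kappa^2)$. The forms $\Omega_\kappa=\omega_1+\omega_2+\kappa^{-1}\beta$ therefore interpolate smoothly between the free theory at $\kappa=0$ and the gravitating one at $\kappa=1$.

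Define a $G$-invariant one-form in the variables $(\mu_1,\mu_2)$ by

$$b=\frac1\kappa\int_0^\kappa\beta(\partial_{\kappa'},\,\cdot\,)\,d\kappa' .$$

It is smooth at $\kappa=0$. From $d\beta=0$ and (12) we obtain

$$\Omega_\kappa=\Omega_0+db,\qquad b(\zeta)=\langle\zeta,\mu_1+\mu_2-\mu\rangle .\tag{13}$$

We look for a flow which moves each body rigidly. For $\eta=(\eta_1,\eta_2)\in\mathfrak g\oplus\mathfrak g$, let $v$ be the vector field which acts on the $i$-th body by $\eta_i$. By (5), $\Omega_\kappa(v,w)=\langle T\eta,y\rangle$, where $y_i=\delta_w\mu_i$ and the operator $T$ on $\mathfrak g\oplus\mathfrak g$ is defined by

$$\langle T\eta,y\rangle=\langle\eta_1,y_1\rangle+\langle\eta_2,y_2\rangle+\kappa^{-1}\beta(v,y)\quad\text{for all } y\in\mathfrak g\oplus\mathfrak g .\tag{14}$$

Choosing $y_i=[\zeta,\mu_i]$ and using (12), we find

$$\sum_i\langle(T\eta)_i,[\zeta,\mu_i]\rangle=-\langle\zeta,\delta_v\mu\rangle .\tag{15}$$

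The operator $T$ is invertible everywhere on $D$. At $\kappa=0$ it is the identity. For $\kappa>0$, suppose that $T\eta=0$. Then $\delta_v\mu=0$ by (15), so $E_v$ vanishes on the last leg of the loop. On the $i$-th leg $E_y'=\kappa\,\mathrm{Ad}_\ell\,y_i$, and (14) gives

$$0=(T\eta)_i=\eta_i+\int_{i-1}^{i}\mathrm{Ad}_\ell^{-1}E_v\,dt .$$

On the first leg $E_v=\eta_1-\mathrm{Ad}_\ell\eta_1$, so this equation says that $\Phi(\kappa\mu_1)\eta_1=0$. Since $\kappa m_1<2\pi$, (11) gives $\eta_1=0$. The second leg then starts from an unvaried point, and the same computation gives $\Phi(\kappa\mu_2)\eta_2=0$. Hence $\eta=0$.

We may therefore define the flow by

$$\eta=-T^{-1}\partial_\kappa b,\qquad \frac{d\mu_i}{d\kappa}=[\eta_i,\mu_i].\tag{16}$$

It commutes with $G$, and it satisfies $\Omega_\kappa(v,\cdot)=-\partial_\kappa b$. By (13), $(\partial_\kappa+\mathcal L_v)\Omega_\kappa=0$, so the flow is canonical. By (13) and (15), $\delta_v\mu=-\partial_\kappa\mu$, so the total charge $\mu$ is constant along it. The masses $m_1$ and $m_2$ are constant as well.

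It remains to show that a solution with $H<2\pi$, starting at either end, exists for all $0\leq\kappa\leq1$. Both sides of $T\eta=-\partial_\kappa b$ are covariant under the rescaling of weights. Since $\eta$ is smooth for all values of the $q_i$ and $j_i$, its three components are polynomials in them of weights $0,1,2$. The equations (16) are thus triangular. Those for the $p_i$ close among themselves. Those for the $q_i$ are then linear, and those for the $j_i$ are linear with a source quadratic in the $q_i$. Only the momenta could run away.

To see that they do not, take the trace of $e^{\kappa p_2}=e^{-\kappa p_1}e^{\kappa p}$:

$$\frac{p_1\cdot p}{m_1H}=\frac{\cos\frac{\kappa m_2}2-\cos\frac{\kappa m_1}2\cos\frac{\kappa H}2}{\sin\frac{\kappa m_1}2\,\sin\frac{\kappa H}2}.\tag{17}$$

We have $0<m_1\leq H<2\pi$, so the right side is continuous on $0<\kappa\leq1$. It also has the finite limit $(H^2+m_1^2-m_2^2)/2m_1H$ at $\kappa=0$. The energy of the first body in the fixed rest frame of $p$ is therefore bounded, and likewise that of the second. Any limit point has $\rho=\kappa H<2\pi$ and so lies in $D$. The momenta thus stay in a compact part of $D$, and the solution exists on the whole interval.

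Finally, the linear equations $dh_i/d\kappa=\eta_ih_i$ give the elements of $G$ by which the two bodies are moved. This proves (I) for two bodies, including the statement about weights.

For $n$ bodies we use induction. Let $\mu'$ be the total charge of the first $n-1$. In the loop $\ell$, insert after leg $n-1$ a trip from $e^{\mu'}$ to the identity and back, along $e^{t\mu'}$. The two new legs cancel in $\beta$. The loop then splits into the loop of $X_{n-1}$ and the two-body loop of $(\mu',\mu_n)$. So $X_n$ is the gravitating two-body system whose bodies are $X_{n-1}$ and $O_n$.

We now apply (I) to the first $n-1$ bodies, and then the two-body transformation to this pair. The second step moves $X_{n-1}$ by an element of $G$, so it does not change the invariants of any smaller cluster. This completes the proof of (I).

We can now quantize the gravitating system exactly. A free orbit $O_i$ has canonical coordinates consisting of two momenta, two positions $x$, and $2N$ real fermions $\theta$. They are obtained by applying to a particle at rest a supersymmetry transformation, a boost and a spatial translation, and absorbing the spin terms of the symplectic potential into $x$. In these coordinates $q_i$ is linear in $\theta$, and $j_i$ is affine in $x$ and quadratic in $\theta$. The observables of weight at most two are then the functions

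$$f_0(p)+f_1(p)\,\theta+f_2(p)\,\theta\theta+f_3(p)\,x .\tag{18}$$

They close under the Poisson bracket. With Weyl ordering they become first order operators on wave functions of the momenta, with values in the $2^{Nn}$ dimensional Clifford module. Their graded commutators reproduce the brackets exactly.

By (I), $\Psi$ identifies this algebra for $F_n$ with the corresponding algebra for $X_n$. The latter contains every component of every holonomy, because multiplication in $G$ preserves weights. We have thus represented all the holonomies of the interacting theory on a Hilbert space of positive norm.

This momentum space quantization does not depend on the choice of $\Psi$. Two canonical charts compatible with (18) differ by a change of momentum coordinates, a momentum dependent orthogonal transformation of the $\theta$'s, and a shift of $x$ by a closed one-form. The momentum region is contractible, since it is fibered over the hyperboloid of total velocities with the convex fibers described below. Each of the three changes is therefore implemented by a unitary operator.

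**(II)** *For $n\geq2$, the Hilbert space of $n$ gravitating superbodies decomposes under $G$ as*

$$\int_{m_1+\dots+m_n}^{2\pi}dH\ \bigoplus_{l\in\mathbb Z}\ \bigoplus_{f=0}^{N(n-1)}\binom{N(n-1)}{f}\,K_l\otimes V(H,C_{lf}),\tag{19}$$

$$C_{lf}=\sum_ic_i+l+\frac f2-\frac{N(n-1)}4 .\tag{20}$$

*Here the binomial coefficient is a multiplicity, and $K_l$ is the space of square integrable functions on the unit sphere of $\mathbb C^{n-1}$ which have charge $l$ under a common phase rotation.*

By (I), it is enough to prove this for free superparticles. In the center of mass frame their momenta fill the convex region

$$\sum_i\vec p_i=0,\qquad H=\sum_i\sqrt{m_i^2+\vec p_i^{\;2}}<2\pi .$$

Above threshold, each level set of $H$ is identified with the unit sphere of $\mathbb C^{n-1}$ by radial projection. This gives the orbital angular momentum $l$ and the spaces $K_l$.

The total supercharge spans $2N$ of the $2Nn$ Clifford generators. The orthogonal complement is a vector bundle over the convex region. That region contracts to the static configuration in a rotation invariant way. So the bundle has a global frame which rotates as it does at that configuration, namely as $N(n-1)$ spinors. With $f$ of the corresponding oscillators occupied, they carry spin $f/2-N(n-1)/4$. By (3), $C$ is the total spin with the contribution of the total supercharge removed, which gives (20).

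For two bodies each $K_l$ is one dimensional. So at every mass between $m_1+m_2$ and $2\pi$, each superspin in $c_1+c_2-\frac N4+\frac12\mathbb Z$ occurs exactly $2^{N-1}$ times. In the system of [4], the allowed superspins are $c_1+c_2+\frac12\mathbb Z$, and each occurs twice. For three or more bodies every allowed superspin has infinite multiplicity.

The space-time outside the sources follows from the connection $A=\mu\,d\phi/2\pi$. A constant Poincaré transformation brings the total charge to the form $p=\frac H2\nu$, $j=\frac S2\nu$. A gauge transformation by a translation $y$ then produces the dreibein

$$e=dy+(j+[p,y])\frac{d\phi}{2\pi}.$$

Let $y$ have time component $t$ and spatial polar coordinates $(r,-\phi)$. We obtain

$$ds^2=\Big(dt+\frac{S\,d\phi}{2\pi}\Big)^2-dr^2-\Big(1-\frac H{2\pi}\Big)^2r^2d\phi^2 .\tag{21}$$

Up to the sign of $\phi$, this is the operator line element proposed in [4]. Here it holds for all $n$ and $N$, and the spectrum of its coefficients is known. Each summand $V(H,C_{lf})$ of (19) is a supermultiplet of $2^N$ spinning cones. They share the deficit angle $H$, and $\binom Nk$ of them have the spin $C_{lf}+\frac k2-\frac N4$. No other supermultiplets of space-times occur.

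Let us consider what happens above $2\pi$. From now on take $0<m_i<2\pi$. The equivalence (I) does not extend to this range. For example, if $m_1+m_2>2\pi$, then (10) shows that $H$ *decreases* from $m_1+m_2$ as the bodies are set in motion. This is impossible for free particles.

One can still ask whether the fermions have positive norm. Call a fermionic variation *internal* if it leaves the total holonomy unchanged. At a bosonic configuration, $\Omega$ defines a real quadratic form $B$ on these variations, which does not involve the boundary condition. The anticommutators of the internal fermions are given by the inverse of $B$, so a negative direction of $B$ is a ghost.

**(III)** *Suppose that the total Lorentz holonomy is a rotation through $H>0$ in the universal cover. Then $B$ has exactly*

$$2N\Big(\Big\lceil\frac H{4\pi}\Big\rceil-1\Big)\tag{22}$$

*negative directions. It is degenerate only when $H$ is a multiple of $4\pi$, and then its kernel consists of the constant supersymmetry transformations.*

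The form $B$ is an intersection form on twisted cohomology, and general signature formulas for such forms are known [16]. We give a direct count. The $N$ supersymmetries decouple, so we may take $N=1$.

Write $U_i=e^{p_1}\cdots e^{p_i}$, and consider the variation $\delta\mu_i=[\eta_i,\mu_i]$ with odd $\eta_i$. After removing the Grassmann factors, the $\eta_i$ are real spinors, and (5) and (8) give

$$B=\sum_i\epsilon(p_i\eta_i,\eta_i)+\int_0^n\epsilon(E,E')\,dt .$$

The first sum is the free form, which is positive. On the $i$-th leg $E=a_i-\ell\eta_i$, where $a_i=E(i-1)+U_{i-1}\eta_i$. Hence

$$\epsilon(E,E')=\epsilon(a_i,E')-\epsilon(p_i\eta_i,\eta_i),$$

and the free form cancels.

Put $\hat\nu_i=U_{i-1}\nu_iU_{i-1}^{-1}$ and $\hat u_i=e^{m_i\hat\nu_i/2}$, so that $U_n=\hat u_n\cdots\hat u_1$. As coordinates we use the increments

$$\Delta_i=E(i)-E(i-1)=(1-\hat u_i)U_{i-1}\eta_i .$$

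Since $(1-\hat u_i)^{-1}=\frac12(1+\hat\nu_i\cot\frac{m_i}4)$, we find

$$B=\sum_{i<k}\epsilon(\Delta_i,\Delta_k)+\frac12\sum_i\cot\frac{m_i}4\;\epsilon(\hat\nu_i\Delta_i,\Delta_i),\qquad\sum_i\Delta_i=0 .\tag{23}$$

Now replace $m_i$ by $sm_i$, with $0<s\leq1$, keeping the $\hat\nu_i$ fixed. Denote the resulting objects by $B_s$, $\hat u_i(s)$ and $U(s)=\hat u_n(s)\cdots\hat u_1(s)$. The form $B_s$ is positive for small $s$ and strictly decreasing in $s$. So the number of negative directions of $B$ is $\sum_{0<s<1}\dim\ker B_s$.

A vector lies in $\ker B_s$ when there is a spinor $\chi$, the multiplier for the constraint in (23), such that

$$E(i-1)+E(i)+\cot\frac{sm_i}4\;\hat\nu_i\Delta_i=\chi\quad\text{for all }i .$$

In terms of $w_i=E(i)-\chi/2$, these equations and the constraint read

$$w_i=\hat u_i(s)w_{i-1},\qquad w_n=w_0 .$$

Thus $\ker B_s$ is isomorphic to $\ker(U(s)-1)$. At $s=1$ this space is nonzero only if $H\in4\pi\mathbb Z$. The null vectors then have all the $\eta_i$ equal, as claimed.

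To count the crossings, measure lengths and angles in $W$ with a metric in which $U(1)$ is a rotation. Let $\alpha_s(\varphi)$ be the angle through which $U(s)$ turns the unit spinor $w_\varphi$ of polar angle $\varphi$. It increases strictly with $s$, from $0$ to $H/2$. Since $\det U(s)=1$,

$$\partial_\varphi\alpha_s=|U(s)w_\varphi|^{-2}-1 .$$

If $U(s)$ is not orthogonal, it preserves the lengths of exactly two lines. These are the lines on which $\alpha_s$ takes its maximum $\alpha_s^+$ and its minimum $\alpha_s^-$. If $U(s)$ is orthogonal, then $\alpha_s^+=\alpha_s^-$. In both cases

$$\dim\ker(U(s)-1)=\#\{\,\sigma=\pm\ :\ \alpha_s^\sigma\in2\pi\mathbb Z\,\}.$$

Each of $\alpha^\pm_s$ increases continuously and strictly from $0$ to $H/2$. For $0<s<1$, each therefore passes through $\lceil H/4\pi\rceil-1$ multiples of $2\pi$. This proves (III).

The result applies in particular to a closed spherical universe. There the loop closes after $n$ legs, and the constant supersymmetry transformations are gauge transformations. The field equations require only that the spinor holonomy be trivial, so they allow $H=4\pi,8\pi,12\pi,\dots$. By (22), all of these sectors but the first contain ghosts. Positivity of the fermionic norm thus selects $H=4\pi$, the value which the Gauss-Bonnet theorem requires of a spacelike sphere. We have not had to assume that the dreibein is invertible.

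The proof of (I) also covers other supergravity theories. In flat space one may replace $\mathfrak{sl}(2,\mathbb R)$ in (1) and (2) by $\mathfrak l=\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak k$, where $\mathfrak k\subset\mathfrak{so}(N)$, and let $j$ take values in the dual of $\mathfrak l$. This gives theories with central charges, of the type introduced in [17]. For negative cosmological constant the theory splits into two independent Chern Simons theories [2], each based on some $\mathfrak{osp}(N|2)$. The even part of this superalgebra is $\mathfrak l=\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak{so}(N)$.

In either case a source is the orbit of a bosonic charge with $\mathfrak l$-component $(p_i,z_i)$. The BPS bound reads $\|z_i\|\leq m_i/2$, in the operator norm on $\mathbb R^N$.

**(IV)** *In these theories the equivalence of (I), apart from the statement about weights in the $\mathfrak{osp}$ case, holds whenever $\sum\|z_i\|<\pi$. In particular, it holds in an open universe for all sources which obey the BPS bound, including those which saturate it.*

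The last sentence follows from the first, because (I) shows that $\sum m_i<2\pi$ in an open universe. In the proof of (I), the particular form of $\mathfrak g$ entered only through the logarithm, the invertibility (11), and the global existence of the flow. We check these in turn, adding the condition $\kappa(\|z_1\|+\|z_2\|)<\pi$ to the definition of $D$.

The rotation $e^{z}$ moves any unit vector through an angle at most $\|z\|$. By the triangle inequality on the sphere, $e^{\kappa z_1}e^{\kappa z_2}$ has a principal logarithm $\kappa z$ with $\|z\|\leq\|z_1\|+\|z_2\|$. This bound also allows the induction to proceed. The logarithm lies in $\mathfrak k$ for small $\kappa$, and hence for all $\kappa$ by analyticity.

The eigenvalues of $\kappa\,\mathrm{ad}\,\mu$ have modulus at most the largest of $\kappa H$, $2\kappa\|z\|$ and $\kappa(H/2+\|z\|)$. All three are below $2\pi$, and the same is true for $\mu_1$ and $\mu_2$. So (11) holds, and the logarithm extends smoothly to the supergroup.

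Along the flow the $z_i$ stay on compact orbits, and the $p_i$ are bounded by (17). In flat space the remaining equations are triangular as before, with $\mathfrak l$ given weight zero. For $\mathfrak{osp}(N|2)$ the numerical part of the flow lies entirely in $\mathfrak l\oplus\mathfrak l$, and the nilpotent parts obey linear equations order by order. This proves (IV).

We close by comparing these results with the observations of Henneaux [18] and Witten [19]. Henneaux found that neither momenta nor supercharges are asymptotic observables of a conical space-time. In our description this corresponds to fixing the frame at infinity by the second class conditions $\vec p=0$, $\vec j=0$, $q=0$. Since $\Psi$ preserves the total charge, (I) remains true when these conditions are imposed on both sides. Then $S=C$, and (21) is a single cone. The supermultiplet of space-times is therefore exactly the center of mass factor $V(H,C)$ in (19). It is present when constant supersymmetry transformations at infinity are admitted as symmetries, and its members are then states of one Hilbert space, degenerate in mass to all orders in Newton's constant. This does not conflict with Witten's mechanism, which concerns a fixed conical infinity on which no supercharge acts.

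The equivalence (I) does not mean that the superbodies fail to scatter. As in [7], we have not divided by the braid group. It acts on $X_n$ by conjugating and exchanging neighboring holonomies, and scattering is encoded in this action [7,20]. Because it preserves the total charge, it acts only on the multiplicity spaces in (19) and leaves the exterior space-time (21) unchanged. We have not computed this action in the free variables, nor carried out the quantization of the theories in (IV).

&nbsp;
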